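\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{defin}[equation]{Definition}
\newtheorem{claim}[equation]{Claim}
\newtheorem{question}[equation]{Question}
\newcommand{\D}{\mathbb D}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\M}{\mathcal M}
\newcommand{\HH}{\mathcal H}
\newcommand{\DD}{\mathcal D}
\newcommand{\one}{\mathbf 1}
\newcommand{\db}{\bar\partial}
\newcommand{\ve}{\varepsilon}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\bp}{\noindent{\sc Proof: }}
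\newcommand{\ep}{\hfill$\Box$\par\medskip}

\title{A Beurling theorem for the operator $H-M_x$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $H$ be the Hardy operator on $L^2[0,1]$. The operator $Z=H-M_x$ generates the Hardy-Weyl algebra modulo the compacts, and its spectrum is the lollipop $[-1,0]\cup\overline{\D(1,1)}$. We find all the invariant subspaces of $Z$. Each is determined by a multiplicity function on the stick and an inner function on the disk. The two are coupled at the origin: an inner function can occur with multiplicity $k$ there if and only if its measure integrates $|\lambda|^{2k+1}e^{\pi/|\lambda|}$.

We deduce that the invariant subspaces of $Z$ are exactly the limits of finite spans of eigenvectors, and obtain a M\"untz-Sz\'asz theorem for these eigenvectors.
\end{abstract}

\section{Introduction}

On $L^2=L^2[0,1]$, let $M_x$ be multiplication by $x$, and let $H$ be the Hardy operator,
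\[
Hf(x)=\frac1x\int_0^xf(t)\,dt .
\]
Taken separately, both have well understood invariant subspaces. Those of $M_x$ consist of the functions supported on a measurable set. As $1-H^*$ is a unilateral shift \cite{bhs}, those of $H$ are given by Beurling's theorem \cite{beu}.

Agler and McCarthy \cite{amHW} studied the closed algebra that the two operators generate together, the Hardy-Weyl algebra. They proved that modulo the compacts it has the single generator
\[
Z=H-M_x,
\]
and that the spectrum of $Z$ is the lollipop $\Lambda=[-1,0]\cup\overline{\D(1,1)}$. They also found that every $\lambda\in(-1,0]\cup\D(1,1)$ is an eigenvalue, with Jordan chains that lengthen as $\lambda$ approaches $0$ along the stick.

What are the invariant subspaces of $Z$? To give the answer we need the eigenvectors
\[
f_\lambda(x)=x^{-2}\Big(1+\frac\lambda x\Big)^{-1-1/\lambda}.
\]
For $\lambda\in(-1,0)$ this function is set equal to zero on $[0,-\lambda]$, and $f_0(x)=x^{-2}e^{-1/x}$. The Jordan chains are $f_{\lambda,j}=\frac1{j!}\partial_\lambda^jf_\lambda$. For $\lambda\in(-1,0]$ they lie in $L^2$ when $j<d(\lambda)$, where, with $\N=\{0,1,2,\dots\}$,
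\[
d(\lambda)=\#\Big\{j\in\N: j<\frac1{|\lambda|}-\frac12\Big\},\qquad d(0)=\infty .
\]
The transform
\[
\hat g(\lambda)=\int_0^1g\,f_\lambda\,dx
\]
turns $Z^*$ into multiplication by $\lambda$. We shall see that on the disk $\hat g$ lies in the Hardy space $H^2$ of $\D(1,1)$. For $\lambda\in(-1,0]$, let $\ord_\lambda g$ be the least $j<d(\lambda)$ with $\int gf_{\lambda,j}\ne0$, and let it be $d(\lambda)$ if there is none.

Inner functions are taken up to unimodular constants. If $\Theta$ is inner on $\D(1,1)$, with zeros $\lambda_n$ and singular measure $\nu_s$, put
\[
\nu_\Theta=\nu_s+\sum_n(1-|\lambda_n-1|)\,\delta_{\lambda_n}.
\]

\begin{defin}
A pair $(m,\Theta)$ is \emph{admissible} if the following hold.

(i) The function $m:(-1,0]\to\N\cup\{\infty\}$ satisfies $m\le d$, with equality at every point of $(-1,0]$ that is an accumulation point of $\{m>0\}$.

(ii) If $m(0)=\infty$, then $\Theta=0$. If $m(0)=k<\infty$, then $\Theta$ is inner and
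\begin{equation}\label{cond}
\int|\lambda|^{2k+1}e^{\pi/|\lambda|}\,d\nu_\Theta(\lambda)<\infty ,
\end{equation}
where the integrand is $+\infty$ at $0$.
\end{defin}

\begin{thm}\label{main}
The map that sends $(m,\Theta)$ to
\[
\M(m,\Theta)=\big\{g\in L^2:\ \ord_\lambda g\ge m(\lambda)\text{ for all }\lambda\in(-1,0],\ \ \hat g|_{\D(1,1)}\in\Theta H^2\big\}
\]
is a bijection from the admissible pairs onto the closed invariant subspaces of $Z^*$. The invariant subspaces of $Z$ are their orthogonal complements.
\end{thm}

Condition \eqref{cond} has no counterpart for $H$, for which every inner function occurs. It says that the zeros near the origin must lie exponentially close to the circle, and that an inner factor can force a zero of prescribed order at the origin.

In \cite{amB}, Agler and McCarthy showed that Beurling's theorem for $H$ can be put in the following form: the invariant subspaces are the limits of finite spans of eigenvectors. This form survives for $Z$. Subspaces are said to converge if their projections converge strongly.

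\begin{thm}\label{limit}
A closed subspace of $L^2$ is invariant for $Z$ if and only if it is a limit of subspaces each spanned by finitely many eigenvectors of $Z$.
\end{thm}

We also obtain the cyclic vectors of $Z^*$, and an analogue of the M\"untz-Sz\'asz theorem.

\begin{cor}\label{cyc}
A vector $g$ is cyclic for $Z^*$ if and only if $\hat g$ is outer on $\D(1,1)$ and has no zero on $(-1,0]$.
\end{cor}

\begin{cor}\label{muntz}
Let $\lambda_n$ be distinct points of $\D(1,1)$. The closed span of the $f_{\lambda_n}$ contains $f_{0,j}$ if and only if
\[
\sum_n(1-|\lambda_n-1|)\,|\lambda_n|^{2j+1}e^{\pi/|\lambda_n|}=\infty .
\]
If the series diverges for every $j$, the span contains $f_\lambda$ for all $\lambda\in\D(1,1)$. Otherwise it contains no $f_\lambda$ with $\lambda\neq0$ other than the $f_{\lambda_n}$.
\end{cor}

The closest earlier results concern $M_x+\alpha V$, where $V$ is the Volterra operator. Kalisch \cite{kal} noticed that such operators can have an interval of eigenvalues. Sarason \cite{sar} found the lattice for $\alpha=1$ by identifying it with the closed ideals of a Sobolev algebra. Waterman \cite{wat} treated a related family, and Ong \cite{ong} the case in which $\Re\alpha$ is an integer. Near a point $\lambda$ of the stick, $Z$ resembles such an operator with $|\alpha|=1/|\lambda|$. So for us the order of smoothness varies, passes through all fractional values, and becomes infinite at the point where the stick meets the disk.

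Three classical ideas are used in the proof. We describe smoothness by Dyn'kin's pseudoanalytic extensions \cite{dyn}. The local argument on the stick follows the pattern of Shilov and Ditkin, with cutoffs of the kind used for spectral synthesis in Sobolev spaces \cite{ah}. Continuing a resolvent to an entire function, and then applying the Phragm\'en-Lindel\"of principle, is the method of Carleman, Beurling and Domar \cite{dom}.

We continue the resolvent across the stick in Section \ref{stick}, and across the circle in Section \ref{circle}. In Section \ref{junction} we remove its singularity at the origin. Section \ref{inner} accounts for \eqref{cond}.

\section{Preliminaries}

We use standard facts about Hardy and Smirnov classes \cite{dur}, and the following two theorems. The first is the square function estimate of Christ and Journ\'e \cite{cj}. The second is due to Calder\'on and Vaillancourt \cite{cv}.

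\begin{thm}\label{sq}
Suppose the measurable kernels $K_t(x,y)$, $t>0$, satisfy
\[
|K_t|\le\frac{Ct}{(t+|x-y|)^2},\qquad|\partial_yK_t|\le\frac{Ct}{(t+|x-y|)^3},\qquad\int_\R K_t(x,y)\,dy=0 .
\]
Then $\int_0^\infty\!\int_\R\big|\int K_t(x,y)f(y)\,dy\big|^2dx\,\frac{dt}t\le C'\|f\|_2^2$.
\end{thm}

\begin{thm}\label{cv}
If $p$ is a smooth function on $\R^2$ with all partial derivatives bounded, then the kernel $e^{\pm iu\eta}p(u,\eta)$ defines a bounded operator on $L^2(\R)$. Its norm is controlled by the bounds on finitely many derivatives.
\end{thm}

\subsection{A change of variables}

The unitary $g(x)\mapsto y^{-1}g(1/y)$, from $L^2$ onto $\HH=L^2(1,\infty)$, carries $Z^*$ to
\[
Tg(y)=\frac1y\Big(\int_1^yg(t)\,dt-g(y)\Big).
\]
We write $(g,f)=\int gf$, and use $\M^\perp$ for the annihilator in this bilinear pairing. Since $Z$ has a real kernel, it is the transpose of $T$.

Put $\lambda=-1/z$. Until the end of Section \ref{inner} we regard $\hat g,m,d,\Theta$ as functions of $z=x+i\eta$. The stick becomes $(1,\infty)$, the origin becomes $\infty$, and the disk becomes
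\[
\Pi=\{x<-\tfrac12\}.
\]
The resolvent $R(z)=(T+1/z)^{-1}=z(1+zT)^{-1}$ is analytic on $\Omega=\{x>-\frac12\}\setminus[1,\infty)$. As $\Omega$ is connected, $R(z)$ preserves every closed invariant subspace of $T$.

Using principal branches, let
\[
E_z(y)=\Big(1-\frac yz\Big)^z,\qquad q_z(y)=\frac y{1-y/z},\qquad e_z=q_zE_z,\qquad\kappa_z=\frac{q_z}{yE_z}.
\]
The eigenvector $f_\lambda$ becomes $e_z$, cut off at $y=z$ when $z>1$. Differentiation gives
\begin{equation}\label{ident}
y\,\partial_yE_z=-e_z,\qquad\partial_y\frac{E_\xi}{E_z}=\Big(\frac1z-\frac1\xi\Big)\kappa_ze_\xi .
\end{equation}
For $1\le b\le\infty$ define, whenever the integrals converge,
\[
\hat g_b(z)=\int_1^bge_z\,dt,\qquad R_b(z)g(y)=-q_z(y)g(y)-\kappa_z(y)\int_b^yge_z\,dt .
\]
If $(T+1/z)v=g$ and $U(y)=\int_1^yv$, then $(E_zU)'=-e_zg$. So for $z\in\Omega\setminus[0,1)$ we have $R(z)=R_1(z)$, and hence
\begin{equation}\label{split}
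R(z)g=R_b(z)g-\hat g_b(z)\,\kappa_z .
\end{equation}

\subsection{Estimates for large $z$}

We now choose $b$ so that the first term in \eqref{split} is small. Let
\[
\Delta=\Delta(z)=\min\{1,\dist(z,\partial\Pi\cup[0,\infty))\}.
\]
For $|z|\ge4$ and $\Delta>0$, the letter $P$ stands for a quantity $(|z|/\Delta)^C$, where the constant $C$ may change from line to line.

When $0\le y\le|z|/4$ we have $\Re(1-y/z)^{-1}\ge4/5$, and so
\begin{equation}\label{small}
\Re q_z(y)\ge\tfrac45y,\qquad|E_z(y)|\le e^{-4y/5},\qquad|e_z(y)|\le2ye^{-4y/5}.
\end{equation}
Moreover $\Re q_z(y)>\frac12$ if and only if $\lambda+1/y\in\D(1,1)$. By convexity, the set of such $y\ge1$ is an interval $[1,b(z))$. We have $b(z)\ge|z|/4$, and $b(z)=\infty$ if $z\in\Pi$.

\begin{lem}\label{est}
Let $|z|\ge4$, $\Delta>0$ and $b=b(z)$.

(i) $\|R_b(z)\|\le P$ and $\|e_z\one_{(|z|/4,b)}\|\le Pe^{-|z|/5}$.

(ii) If $z\in\Omega$, then $b\le P$, $\ |E_z(b)|\,\|\kappa_z\|\le P$, and $\|R(z)\|\le Pe^{\pi|z|}(|z|/|\eta|)^{\max(x,0)}$.

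(iii) For $f,g\in\HH$, we have $(R_\infty(z)g,f)=o(|z|)$ as $z\to-\infty$ along the real axis.
\end{lem}

\bp
Clearly $|q_z|\le P$. Put $u=\log y$ and $w(u)=y^{1/2}|E_z(y)|$. Then
\[
(\log w)'=\tfrac12-\Re q_z=x+\tfrac12-\Re\frac{z^2}{z-y}.
\]
So $w$ decreases up to $\log b$ and increases afterwards. For $y\ge4|z|^2/\Delta$ the derivative has the sign of $x+\frac12$ and modulus at least $\Delta/2$. Thus $b\le P$ if $z\in\Omega$, and in all cases
\begin{equation}\label{w}
w(v)\le Pe^{-\Delta|u-v|/2}w(u)\qquad\text{whenever $v$ lies between $\log b$ and $u$.}
\end{equation}
Identify $\HH$ with $L^2(du)$ by $g\mapsto y^{1/2}g$. The moduli of $e_z$ and $\kappa_z$ become $|q_z|w$ and $|q_z|/w$. The integral part of $R_b(z)$ has kernel of modulus $|q_z(e^u)q_z(e^v)|\,w(v)/w(u)$, with $v$ between $\log b$ and $u$. So \eqref{small} and \eqref{w} give (i) and the bound for $\kappa_z$. The bound for $R(z)$ follows from \eqref{split}, since $|E_z(b)|\ge|1-b/z|^xe^{-\pi|z|}$ and $|\eta|/|z|\le|1-b/z|\le P$.

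For (iii), let $z\le-4$. Then $q=q_z$ satisfies $\frac23\le q\le|z|$, so $-(\log w)'\ge q/4$. In the variable $\int q\,du$, the kernel $q(e^u)^{1/2}q(e^v)^{1/2}w(v)/w(u)$, $v>u$, is dominated by a convolution kernel of integral $4$. Hence
\[
|(R_\infty(z)g,f)|\le5\,\|q^{1/2}g\|\,\|q^{1/2}f\|.
\]
As $q/|z|\to0$ pointwise and boundedly, (iii) follows.
\ep

Write $e_z(y)=\sum\gamma_n(y)z^{-n}$ for $|z|>y$. Up to sign, $\gamma_n$ is the image of $f_{0,n}$.

\begin{lem}\label{asym}
(i) If $\ord_\infty g\ge k$, then $z^k\hat g_{b(z)}(z)\to(g,\gamma_k)$ as $z\to\infty$ with $\Delta(z)$ bounded below. The same limit is attained by $z^k\hat g_{|z|/4}(z)$ as $z\to\infty$ in any manner, and by $z^k\hat g(z)$ along the stick.

(ii) We have $\ord_\infty g=\infty$ if and only if $\hat g=0$ on $\Pi$.
\end{lem}

\bp
By \eqref{small} and Cauchy's estimates, $|\gamma_n(y)|\le2y(4y)^ne^{-4y/5}$. Treating $y\le|z|/8$ and $y>|z|/8$ separately, we see that the function inside the norm below is at most $Cy(8y/|z|)^Ne^{-4y/5}$. Thus
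\begin{equation}\label{gevrey}
\Big\|e_z\one_{(1,|z|/4)}-\sum_{n<N}\gamma_nz^{-n}\Big\|\le C^{N+1}N!\,|z|^{-N},\qquad|z|\ge4 .
\end{equation}
Now (i) follows from Lemma \ref{est}(i), and on the stick from $|e_z(y)|\le ye^{-3y/4}$.

If $\ord_\infty g=\infty$, take $N$ to be about $|z|/(eC)$. This gives $|\hat g(z)|\le Ce^{-c|z|}$ for $x\le-1$. The logarithmic integral of this bounded function diverges, so $\hat g=0$ on $\Pi$. The converse follows from (i).
\ep

\begin{lem}\label{inj}
If $\hat g=0$ on $(1,\infty)$, then $g=0$.
\end{lem}

\bp
Let $G(p)=\int_1^\infty yg(y)e^{-py}dy$ and $\zeta(p)=p-\log p$. The Laplace transform of $t_+^{x-1}$ is $\Gamma(x)p^{-x}$. So for $x>1$,
\[
0=\hat g(x)=\frac{x^{1-x}\Gamma(x)}{2\pi i}\int_{\Re p=2}e^{x\zeta(p)}G(p)\,dp .
\]
Fix a real $p_0>2$. On the line of integration, $\Re\zeta(p)\le\zeta(2)<\zeta(p_0)$. Multiplying the integral by $e^{-x\zeta(p_0)}$ and integrating over $x>1$, we get
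\[
\int_{\Re p=2}\frac{e^{\zeta(p)}G(p)}{\zeta(p_0)-\zeta(p)}\,dp=0 .
\]
On $\Re p>2$ the numerator $e^pG(p)/p$ is in $H^1$, and $|\zeta(p)-\zeta(p_0)|\ge|p-p_0|/2$. The residue theorem gives $G(p_0)=0$. Hence $g=0$.
\ep

Consequently, a bounded sequence in $\HH$ converges weakly to $g$ if its transforms converge to $\hat g$ at each point of the stick.

\section{The stick}\label{stick}

Every $\chi\in C_c^\infty(0,\infty)$ has a smooth extension to $\C$, supported as near to its real support as we please, with $\db\chi=O(|\eta|^N)$ for all $N$. We denote such an extension by the same letter.

\begin{lem}\label{cut}
For $\chi\in C_c^\infty(0,\infty)$, there is a bounded operator $g\mapsto\chi\cdot g$ that preserves every closed invariant subspace of $T$, such that the transform of $\chi\cdot g$ is $\chi\hat g$ on the stick and $0$ on $\Pi$.
\end{lem}

\bp
For $z$ in a compact subset of $\{x>0\}$ and $t<y$, we have $|\kappa_z(y)e_z(t)|\le C|\eta|^{-N}/y$ for some $N$. By Hardy's inequality, $\|R(z)\|\le C|\eta|^{-N}$. So we may put
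\begin{equation}\label{hs}
\chi\cdot g=\frac1\pi\int\db\chi(z)\,R(z)g\,\frac{dA}{z^2}.
\end{equation}
The transform of $R(z)g$ at $\xi$ is $\hat g(\xi)z\xi/(\xi-z)$. Now apply the Cauchy-Green formula to $\chi/z$.
\ep

\subsection{Smoothness of variable order}

\begin{defin}
Let $\DD$ be the algebra of continuous, compactly supported functions $F$ on $\C$ that vanish for $x\le1$, are smooth off $\R$, and satisfy $\db F=O(|\eta|^{-1/2})$ and
\[
\|F\|_\DD^2=\int|\db F|^2|\eta|^{1-2x}\,dA<\infty .
\]
\end{defin}

The next lemma says that, locally on the stick, the transforms are exactly the restrictions of functions in $\DD$. Fix a smooth $\beta:\R\to[0,1]$ that is $0$ on $(-\infty,1]$ and $1$ on $[2,\infty)$. Put
\[
\tilde e_z(y)=-y\,\partial_y\Big[E_z(y)\,\beta\Big(\frac{x-y}{|\eta|}\Big)\Big]\quad(\eta\ne0),\qquad\tilde e_x=e_x\one_{(1,x)},\qquad\tilde g(z)=(g,\tilde e_z).
\]
Then $\tilde e_z(y)=e_z(y)$ for $y<x-2|\eta|$, and $|\tilde e_z(y)|\le C(x-y)_+^{x-1}$ for $z$ in a compact set. So $\tilde g$ is continuous, vanishes for $x\le1$, and extends $\hat g|_{(1,\infty)}$.

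\begin{lem}\label{model}
(i) If $g\in\HH$ and $\chi\in C_c^\infty(0,\infty)$, then $\chi\tilde g\in\DD$.

(ii) If $F\in\DD$, there is $g\in\HH$ with $\hat g=F$ on the stick and $\hat g=0$ on $\Pi$. Moreover $\|g\|\le C\|F\|_\DD$, where $C$ depends only on a compact set containing the support of $F$.
\end{lem}

\bp
Restrict $z$ to a compact subset of $\{x\ge1\}$. We apply Theorem \ref{sq} with $t=|\eta|$, in each half-plane.

(i) We have $\db\tilde g(z)=-|\eta|^{x-1}\int K\,yg\,dy$, where
\[
K=|\eta|^{1-x}\,\partial_y\Big[E_z(y)\,\db\Big\{\beta\Big(\frac{x-y}{|\eta|}\Big)\Big\}\Big].
\]
This kernel is supported in $|\eta|\le x-y\le2|\eta|$, and satisfies $|K|\le C|\eta|^{-1}$ and $|\partial_yK|\le C|\eta|^{-2}$. Being a derivative, it has integral zero. So Theorem \ref{sq} bounds $\int|\db\tilde g|^2|\eta|^{1-2x}dA$, and the Cauchy-Schwarz inequality gives $|\db\tilde g|\le C|\eta|^{x-3/2}\le C|\eta|^{-1/2}$.

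(ii) We have $\kappa_z(y)=z^{z+1}(z-y)^{-z-1}$, and the kernel $|\eta|^x(z-y)^{-z-1}$ satisfies the hypotheses of Theorem \ref{sq}. Thus for $f\in L^2(0,\infty)$,
\[
\int|\db F|\,|(\kappa_z,f)|\,dA\le C\|F\|_\DD\|f\|.
\]
So $g=-\frac1\pi\int\db F\,\kappa_z\,z^{-2}dA$ exists as a weak integral in $L^2(0,\infty)$, with the stated bound. If $f$ has compact support in $(0,1)$, then $(\kappa_z,f)$ is analytic near the support of $F$, so $(g,f)=0$. Hence $g\in\HH$.

By \eqref{ident}, $\int_0^\xi\kappa_ze_\xi\,dy=z\xi/(z-\xi)$ for $\xi>1$. The Cauchy-Green formula gives $\hat g(\xi)=F(\xi)$. Finally, if $\chi=1$ on the real support of $F$, then $g=\chi\cdot g$ by Lemma \ref{inj}. So $\hat g=0$ on $\Pi$.
\ep

For $h\in\HH$ let
\[
\mu_\rho(a)^2=\frac1\rho\int|h(y)|^2\Big(1+\frac{|y-a|}\rho\Big)^{-3/2}dy .
\]

\begin{lem}\label{taylor}
Let $n\ge1$ be an integer, and let $J\subset[1,\infty)$ be a compact subinterval of $(n-\frac12,n+\frac34)$. The map $a\mapsto\tilde e_a\in\HH$ is of class $C^{n-1}$ on $J$. For $a\in J$ and $0<\rho\le\frac14$, there are numbers $c_\rho(a)$ such that
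\begin{equation}\label{tay}
\Big|\tilde h(z)-\sum_{j<n}\frac{\hat h^{(j)}(a)}{j!}(z-a)^j-c_\rho(a)(z-a)^n\Big|\le C\rho^a\mu_\rho(a),\qquad|z-a|\le\rho ,
\end{equation}
and $|c_\rho(a)|^2\le C\|h\|^2\int_\rho^{a}s^{2(a-n-1)}ds$.
\end{lem}

\bp
Let $s=a-y>0$. On the disk $|z-a|\le s/2$ the function $e_z(y)$ is analytic in $z$ and is $O(s^{a-1})$. So its $j$th derivative at $a$ is $O(s^{a-1-j})$. For $j<n$ these derivatives are uniformly square integrable, which gives the first assertion.

Let $c_\rho(a)=\frac1{n!}\int_{s\ge8\rho}h\,\partial_a^ne_a\,dy$. It has the stated bound. The left side of \eqref{tay} is the modulus of the integral of $h$ against a kernel that vanishes for $y>a+\rho$. For $s\ge8\rho$ this kernel is a Taylor remainder, and is $O(\rho^{n+1}s^{a-n-2})$. On $|y-a|<8\rho$ each of its terms has $L^2$ norm $O(\rho^{a-1/2})$. Since $a-n<\frac34$, the Cauchy-Schwarz inequality gives \eqref{tay}.
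\ep

Call $h$ \emph{flat} at $a>1$ if $\ord_ah=d(a)$. We regard every $h$ as flat at $1$, where $\tilde h$ vanishes and $d(1)=1$. By Taylor's theorem, $h$ is flat at every non-isolated zero of $\hat h$ on the stick.

\subsection{Spectral synthesis}

Fix a closed invariant subspace $\M$ of $T$, and $h\in\HH$. Say that $h$ \emph{belongs to $\M$ at $a$} if $\chi\cdot h\in\M$ for all $\chi$ supported in some neighborhood of $a$. Let $S\subset[1,\infty)$ be the closed set of points at which this fails. By a partition of unity, $\chi\cdot h\in\M$ whenever the support of $\chi$ misses $S$.

\begin{lem}\label{nonzero}
If $g\in\M$, $a>1$ and $\hat g(a)\ne0$, then $a\notin S$.
\end{lem}

\bp
Let $\chi$ be supported in a small disk about $a$ on which $\tilde g\ne0$. Then $F=\chi\tilde h/\tilde g\in\DD$. The smooth functions
\[
F_n(\xi)=\frac1\pi\int\frac{\beta(n|\eta|)\,\db F(z)}{\xi-z}\,dA
\]
converge uniformly to $F$, and $|\db F_n|\le|\db F|$. Let $\chi_1=1$ on the real support of $\chi$. The functions $\chi_1F_n\tilde g$ are bounded in $\DD$, and on the stick they converge to $\chi\hat h$. By Lemmas \ref{inj} and \ref{model}, the vectors $(\chi_1F_n)\cdot g\in\M$ are bounded and converge weakly to $\chi\cdot h$.
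\ep

\begin{lem}\label{syn}
(i) If $h$ is flat at $a$, then $a$ is not an isolated point of $S$.

(ii) If $S$ has no isolated points and $h$ is flat at every point of $S$, then $S$ is empty.
\end{lem}

\bp
Let $J$ be a short compact interval, let $K=S\cap J$, and suppose that $\tilde h=0$ on $K$. Take a real cutoff that is $1$ within $\ve/4$ of $K$ and is supported within $\ve/2$ of $K$, with $j$th derivative $O(\ve^{-j})$. Extend it by its Taylor polynomial of high order $N$ in $i\eta$, and cut off between $|\eta|=\ve/4$ and $|\eta|=\ve/2$. This gives uniformly bounded functions $\theta_\ve$, supported within $\ve$ of $K$, with
\[
|\db\theta_\ve|\le C\ve^{-1}(|\eta|/\ve)^N .
\]
If $\chi$ is supported inside $J$, then $((1-\theta_\ve)\chi)\cdot h\in\M$, and its transform tends pointwise to $\chi\hat h$. By Lemma \ref{model}, we can conclude that $\chi\cdot h\in\M$ provided
\[
I(\theta_\ve)=\int|\tilde h\,\db\theta_\ve|^2|\eta|^{1-2x}dA
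\]
stays bounded. The part of this integral over a disk $|z-a|\le2\ve$ is at most $C\ve^{1-2a}\sup|\tilde h|^2$, the supremum being over that disk.

(i) Suppose $K=\{a\}$, with $a$ interior to $J$. Apply Lemma \ref{taylor} with $n=d(a)$. As $a\le n+\frac12$, it gives
\[
|\tilde h(z)|^2\le C\rho^{2a-1}\log(1/\rho),\qquad|z-a|\le\rho .
\]
So $I(\theta_\ve)\le C\log(1/\ve)$. Now replace $\theta_\ve$ by the average of the functions $\theta_{4^{-j}}$, $l<j\le2l$. Their $\db$-derivatives live on disjoint annuli, so the average has $I\le Cl^{-2}\sum_{j\le2l}j\le C$. Letting $l\to\infty$, we get $a\notin S$, a contradiction.

(ii) If $S$ is not empty it is uncountable, and contains a point $a_0>1$ with $a_0-\frac12\notin\Z$. Let $n=d(a_0)$. Choose $J\subset(n-\frac12,n+\frac12)\cap(1,\infty)$, of length at most $\frac18$, with $a_0$ in its interior. Put $\delta=n+\frac12-\max J>0$.

Let $\{a_i\}$ be a maximal $\ve$-separated subset of $K$. For small $\ve$ it has at least two points, and the disks $|z-a_i|\le2\ve$ cover the support of $\theta_\ve$. Let $\ell_i$ be the distance from $a_i$ to its nearest neighbor in this set. Let $\rho$ run through $2\ve,4\ve,\dots$, and let $\rho_i$ be the first of these numbers that is at least $\ell_i$. Thus $\rho_i/2\le\ell_i\le\rho_i$.

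By flatness, the sum in \eqref{tay} vanishes when $a=a_i$. Evaluating \eqref{tay} at the nearest neighbor, where $\tilde h=0$, we get
\[
|c_{\rho_i}(a_i)|\le C\rho_i^{a_i-n}\mu_{\rho_i}(a_i).
\]
Comparing \eqref{tay} for $\rho$ and $2\rho$ at $z=a_i+\rho$, we get
\[
|c_\rho(a_i)-c_{2\rho}(a_i)|\le C\rho^{a_i-n}\big(\mu_\rho(a_i)+\mu_{2\rho}(a_i)\big).
\]
Adding these estimates, and using \eqref{tay} with $\rho=2\ve$, gives
\[
\ve^{1/2-a_i}\sup_{|z-a_i|\le2\ve}|\tilde h(z)|\le C\sum_{\rho\le\rho_i}\Big(\frac\ve\rho\Big)^{\delta}\rho^{1/2}\mu_\rho(a_i).
\]
For fixed $\rho$, the points $a_i$ with $\rho_i\ge\rho$ are $\rho/2$-separated. So the sum of $\rho\,\mu_\rho(a_i)^2$ over these points is at most $C\|h\|^2$. By Minkowski's inequality,
\[
I(\theta_\ve)^{1/2}\le C\|h\|\sum_\rho(\ve/\rho)^\delta\le C\|h\|.
\]
Hence $a_0\notin S$, a contradiction.
\ep

\begin{prop}\label{pstick}
Suppose that $\ord_ah\ge\min_{g\in\M}\ord_ag$ for all $a>1$. If $f\in\M^\perp$, then $(R(z)h,f)$ extends analytically across $[1,\infty)$.
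\end{prop}

\bp
Suppose $a$ is an isolated point of $S$. Choose $g\in\M$ of least order at $a$, and a polynomial $p$ such that $h-p(T)g$ is flat at $a$. (If $h$ is already flat there, take $p=0$.) This vector has the same set $S$ as $h$, contrary to Lemma \ref{syn}(i). So $S$ has no isolated points.

By Lemma \ref{nonzero} and the hypothesis, $\tilde h=0$ on $S$. Therefore $h$ is flat at every point of $S$, and $S$ is empty by Lemma \ref{syn}(ii). Thus $(\chi\cdot h,f)=0$ for all $\chi$.

By \eqref{hs}, this says that the distributional boundary values of $(R(z)h,f)$ from above and below agree on $(0,\infty)$. So the function extends analytically \cite[Section 3.1]{hor}.
\ep

\section{The circle}\label{circle}

Let $s=z+\frac12$ and $u=\log y$. For $x<0$ we have
\begin{equation}\label{AB}
y^{1/2}e_z=e^{su}A,\qquad y^{1/2}\kappa_z=e^{-su}B,\qquad A=\Big(\frac1y-\frac1z\Big)^{z-1},\qquad B=\Big(\frac1y-\frac1z\Big)^{-z-1}.
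\end{equation}
The functions $A$ and $B$ are analytic and locally bounded in $z$, uniformly in $u\ge0$. If $-2\le x\le-\frac14$, $|z|$ is large and $y\ge|z|/10$, then $\arg(1-y/z)$ has the sign of $\eta$ and is bounded away from $0$. So in this range
\begin{equation}\label{Asmall}
|A|\le|z|^3e^{-c|z|}.
\end{equation}

Given $z_0\in\partial\Pi$ and $h,f\in\HH$, expand $A$ and $B$ in powers of $z-z_0$ on $|z-z_0|\le\frac14$:
\[
Ay^{1/2}h=\sum_n(z-z_0)^n\varphi_n(u),\qquad By^{1/2}f=\sum_l(z-z_0)^l\psi_l(u).
\]
The norms of $\varphi_n$ and $\psi_l$ in $L^2(du)$ are $O(4^n)$ and $O(4^l)$. Write $f^\sharp(z)=(\kappa_z,f)$ for $z\in\Omega$ near $\partial\Pi$. Then
\begin{equation}\label{series}
\hat h(z)=\sum_n(z-z_0)^n\int_0^\infty\varphi_ne^{su}du,\qquad f^\sharp(z)=\sum_l(z-z_0)^l\int_0^\infty\psi_le^{-su}du .
\end{equation}
The integrals are $H^2$ functions in the left and right half-planes respectively. So $\hat h$ and $f^\sharp$ have $L^2$ boundary values on the segment $I=\{\xi\in\partial\Pi:|\xi-z_0|\le\frac18\}$.

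\begin{lem}\label{h2}
The map $h\mapsto\hat h/z$ is bounded from $\HH$ to $H^2(\Pi)$. Equivalently, $h\mapsto\hat h$ is bounded into $H^2$ of the disk.
\end{lem}

\bp
By \eqref{small} and Lemma \ref{est}(i), $|\hat h|\le C\|h\|$ for $x\le-\frac9{16}$. By \eqref{series}, the $L^2$ norm of $\hat h$ on vertical segments in $\Pi\cap\{|z-z_0|\le\frac18\}$ is at most $C\|h\|$. This constant is uniform in $z_0$. To see this, split $h$ at $y=|z_0|/8$, and use \eqref{small} for the first part and \eqref{Asmall} for the second. The lemma follows.
\ep

\begin{lem}\label{jump}
Orient $I$ upwards, and let
\[
\mathcal C(z)=\frac1{2\pi i}\int_I\frac{\hat h(\xi)f^\sharp(\xi)}{\xi-z}\,d\xi .
\]
There is a function analytic on $|z-z_0|<\frac18$ that equals $(R(z)h,f)-\mathcal C(z)$ to the right of $I$, and $(R_\infty(z)h,f)-\mathcal C(z)$ to the left.
\end{lem}

\bp
The term $-(q_zh,f)$ is analytic on the disk. The remaining parts of the two pairings are the sums, with weights $(z-z_0)^{n+l}$, of
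\[
-\iint_{v<u}\varphi_n(v)\psi_l(u)e^{s(v-u)}dv\,du\qquad\text{and}\qquad\iint_{v>u}\varphi_n(v)\psi_l(u)e^{s(v-u)}dv\,du .
\]
Let $p_{nl}\in L^1(\partial\Pi)$ be the product of the boundary values of the two integrals in \eqref{series}. By Plancherel's theorem, each double integral equals, in its own half-plane, the Cauchy integral of $p_{nl}$ over $\partial\Pi$.

Multiply this Cauchy integral by $(z-z_0)^{n+l}$, and subtract the Cauchy integral of $(\xi-z_0)^{n+l}p_{nl}$ over $I$. The difference is analytic on the disk. On compact subsets it is $O((n+l+1)8^{-n-l}\|p_{nl}\|_1)$, which is summable. Since $\sum(\xi-z_0)^{n+l}p_{nl}=\hat hf^\sharp$ in $L^1(I)$, we are done.
\ep

\begin{prop}\label{pcircle}
Let $\M$ be a closed invariant subspace of $T$. Let $\Theta$ be the greatest common inner divisor of the functions $\hat g|_\Pi$, $g\in\M$, or $0$ if they all vanish. Suppose $\hat h\in\Theta H^2$ and $f\in\M^\perp$. Then $(R(z)h,f)$ extends analytically across $\partial\Pi$ to all of $\Pi$.

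If $\Theta=0$, the extension is $(R_\infty(z)h,f)$. Otherwise it is
\[
(R_\infty(z)h,f)-\frac{\hat h(z)}{\hat g(z)}\,(R_\infty(z)g,f),
\]
for any $g\in\M$ whose transform is not identically zero on $\Pi$.
\end{prop}

\bp
If $\Theta=0$, then $\mathcal C=0$ and Lemma \ref{jump} gives the result.

Otherwise take $g$ as in the statement. Since $(R(z)g,f)=0$, Lemma \ref{jump} and the jump formula show that $(R_\infty(z)g,f)$ has boundary values $\hat gf^\sharp$. They also show that it belongs to the Smirnov class $N^+(G)$ of each half-disk $G=\Pi\cap\{|z-z_0|<\frac1{10}\}$. So the meromorphic function
\[
\Phi(z)=(R_\infty(z)g,f)/\hat g(z)
\]
has boundary values $f^\sharp$, and therefore does not depend on $g$.

Consider the functions $v\in H^\infty(\Pi)$ for which $v\Phi$ is analytic on $\Pi$ and lies in $N^+(G)$ for every $G$. On $G$ this condition says that $v$ is divisible by the inner denominator of $\Phi$. So these functions form a weak-star closed ideal. The ideal contains the inner factor of every such $\hat g$, and hence contains $\Theta$. Therefore $\hat h\Phi$ is analytic on $\Pi$ and lies in $N^+(G)$.

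Shrink $G$ slightly, so that $\hat h\Phi$ has finite non-tangential limits at its two corners. Then $\hat h\Phi$ is bounded on the arc, and has integrable boundary values $\hat hf^\sharp$ on the diameter. By Smirnov's theorem, Cauchy's formula holds for it on $G$. Hence $\mathcal C-\hat h\Phi$ on the left and $\mathcal C$ on the right form one analytic function near $z_0$. Now apply Lemma \ref{jump}.
\ep

\section{The junction}\label{junction}

The \emph{data} of a closed invariant subspace $\M$ of $T$ are the function $\Theta$ of Proposition \ref{pcircle} and the function $m(a)=\min_{g\in\M}\ord_ag$, for $1<a\le\infty$.

\begin{thm}\label{standard}
If $\M$ has data $(m,\Theta)$, then $\M=\M(m,\Theta)$.
\end{thm}

\bp
One inclusion is clear. For the other, fix $h\in\M(m,\Theta)$ and $f\in\M^\perp$. By Propositions \ref{pstick} and \ref{pcircle},
\[
r(z)=(R(z)h,f)
\]
extends to an entire function. As $r'(0)=(h,f)$, it suffices to prove that $r$ is constant.

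First, $r$ has finite order. On $\Omega$ it is bounded by Lemma \ref{est}(ii). On $\Pi$ we have $|r|\le P$ if $\Theta=0$, and $|r|\le P(1+1/|\hat g|)$ otherwise. The logarithm of the modulus of a non-zero $H^2$ function is integrable for area measure on the disk. So
\[
\int_\C\frac{\log^+|r|}{(1+|z|)^4}\,dA<\infty ,
\]
and by subharmonicity $\log|r(z)|\le C(1+|z|)^4$.

\medskip\noindent
Case: $m(\infty)=k<\infty$.

Choose $g\in\M$ with $\ord_\infty g=k$. For large $z$, with $b=b(z)$, we have
\[
r(z)=(R_b(z)h,f)-\frac{\hat h_b(z)}{\hat g_b(z)}\,(R_b(z)g,f).
\]
On $\Pi$ this is Proposition \ref{pcircle}. On $\Omega$ it follows from \eqref{split}, applied to $h$ and to $g$, because $(R(z)g,f)=0$.

By Lemma \ref{asym}(i), the quotient is bounded far out on every ray from the origin other than the positive axis. So $r$ has polynomial growth on these rays, by Lemma \ref{est}(i). The Phragm\'en-Lindel\"of principle, applied in narrow sectors, shows that $r$ is a polynomial. By Lemma \ref{est}(iii) it is $o(|z|)$ on the negative axis, so it is constant.

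\medskip\noindent
Case: $m(\infty)=\infty$.

By Lemma \ref{asym}(ii), $\Theta=0$ and $\hat h=0$ on $\Pi$. There $r=(R_\infty h,f)$. So $r$ has polynomial growth on $x\le-1$, and is $o(|z|)$ on the negative axis. By Lemma \ref{est}(ii), $\log|r|\le O(|z|)$ on each non-real ray. Having finite order, $r$ is of exponential type. It remains to exclude exponential growth to the right.

\begin{claim}\label{strip}
Let $y\ge4$ and $U(z)=\hat h_y(z)/E_z(y)$. For $-1\le x\le y/2$ and $|\eta|\ge1$,
\[
|U(z)|\le C(y|z|)^C\exp\Big(\frac{2\pi(x+1)|\eta|}y\Big).
\]
\end{claim}

\noindent{\sc Proof of Claim \ref{strip}: }
By symmetry we may take $\eta\ge1$. We have
\[
\Big|\frac{E_z(t)}{E_z(y)}\Big|=\Big|\frac{z-t}{z-y}\Big|^x\exp\big(\eta\,[\arg(z-y)-\arg(z-t)]\big).
\]
For $1\le t\le y$, the first factor is at most $1$ if $0\le x\le y/2$, and at most $1+y$ if $-1\le x<0$. So $|U|\le C(y|z|)^Ce^{\pi\eta}$ in the half-strip.

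On the side $x=-1$ we use $\hat h=0$ to write
\[
U(z)=-\int_y^\infty h(t)q_z(t)\frac{E_z(t)}{E_z(y)}\,dt .
\]
Here $|q_z|\le|z|$, and the quotient is at most $|z-y|/|z-t|$. So $|U|\le C(y|z|)^C$ on that side.

Consequently, for a suitable constant $N$, the function
\[
U(z)\,(z+2)^{-N}\exp\big(i\pi(z+1)^2/y\big)
\]
is at most $Cy^C$ in modulus on all three sides of the half-strip. It is bounded inside, because $U$ is analytic at infinity. The maximum principle proves the claim.
\hfill$\Box$

\medskip
Let $\arg z=\pm\vartheta$, where $0<\cos\vartheta\le\frac12$, and let $|z|$ be large. At $y=|z|/(2\cos\vartheta)$ we have $\Re q_z(y)=x>\frac12$. Thus
\[
b=b(z)\ge\frac{|z|}{2\cos\vartheta}\ge2x .
\]
Apply the claim with $y=b$. By \eqref{split} and Lemma \ref{est},
\[
|r(z)|\le P+C\,|U(z)|\,|E_z(b)|\,\|\kappa_z\|\le Pe^{\ve x},\qquad\ve=4\pi\cos\vartheta .
\]
The sector between the two rays has opening less than $\pi$. So $r(z)e^{-\ve z}$ has polynomial growth in it, and in particular on the positive axis.

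Fix $N$ so that $r(z)(z+2)^{-N}$ is bounded on $x=-1$. By the Phragm\'en-Lindel\"of principle in two quadrants, $r(z)e^{-2\ve z}(z+2)^{-N}$ is bounded on $x\ge-1$. It is therefore bounded by its supremum on $x=-1$. Letting $\ve\to0$, we find that $r$ is a polynomial. As before, it is constant.
\ep

\section{Which inner functions occur}\label{inner}

Call an inner function on $\Pi$ \emph{tame} if it has no singular mass at $\infty$ and only finitely many zeros with $x<-\frac58$. Let $\Theta$ be tame. For $j\in\Z$, collect the remaining zeros $z_n=-\frac12-\delta_n+i\eta_n$ and the singular mass whose imaginary parts lie in $[j-\frac12,j+\frac12)$ into the factor
\[
\Theta_j(z)=\prod_n\frac{z-z_n}{z-z_n-2\delta_n}\ \exp\int\frac{d\sigma_j(\xi)}{z-\xi}.
\]
Its \emph{mass} is $\tau_j=\sum2\delta_n+\|\sigma_j\|$.

The formula defines $\Theta_j$ outside the box $\{|x+\frac12|\le\frac18,\ |\eta-j|\le\frac12\}$, and $\Theta_j=1+\tau_j/z+O(z^{-2})$ at infinity. If $\tau_j$ is bounded, then $\Theta_j^{\pm1}-1=O(\tau_j)$ at any fixed distance from the box. On $\partial\Pi$ we have $|\Theta_j-1|^2=2\Re(1-\Theta_j)$. Letting $z\to-\infty$ in the Poisson integral of this function gives
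\begin{equation}\label{mass}
\int_{\partial\Pi}|\Theta_j-1|^2\,|dz|=2\pi\tau_j .
\end{equation}

Under the change of variables, $\nu_\Theta$ is comparable to $|\lambda|^2$ times the measure $\sum2\delta_n\delta_{z_n}+\sum\sigma_j$, the first sum now being over all the zeros. So \eqref{cond} holds if and only if $\Theta$ is tame and
\begin{equation}\label{cond2}
\sum_j\tau_jW_j<\infty,\qquad W_j=(1+|j|)^{-2k-3}e^{\pi|j|}.
\end{equation}
The weights $W_j$ come from factoring the functions in \eqref{AB}:
\begin{equation}\label{factor}
A=(-z)^{1-z}(1-z/y)^{z-1},\qquad B=(-z)^{z+1}(1-z/y)^{-z-1}.
\end{equation}
For $-2\le x\le-\frac1{10}$, the moduli of $(-z)^{1-z}$ and $(-z)^{z+1}$ are comparable to $|z|^{1-x}e^{-\pi|z|/2}$ and $|z|^{x+1}e^{\pi|z|/2}$.

\begin{prop}\label{nec}
If $\ord_\infty g=k<\infty$, then the inner factor $\Theta$ of $\hat g$ satisfies \eqref{cond}.
\end{prop}

\bp
By Lemma \ref{asym}(i), $\Theta$ is tame. For large $|j|$, write $\hat g=h_j+t_j$, where
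\[
t_j(z)=\int g(y)e_z(y)\beta(y/j^2)\,dy .
\]
Consider the closed rectangle $-\frac32\le x\le-\frac12$, $|\eta-j|\le2$. The function $h_j$ is analytic on it, and by \eqref{Asmall} differs from $\hat g_{|z|/4}(z)$ by $O(e^{-c|j|})$. So $|h_j|$ is comparable to $|j|^{-k}$ there.

Let $x=-\frac12-\delta$, with $0\le\delta\le1$. By \eqref{AB} and \eqref{factor},
\[
t_j(z)=(-z)^{1-z}|j|^{-2\delta}\int e^{i\eta u}p_j(u,\eta)\,y^{1/2}g\,du,\qquad p_j=\Big(\frac{j^2}y\Big)^\delta\beta\Big(\frac y{j^2}\Big)\Big(1-\frac zy\Big)^{z-1}.
\]
The function $p_j$ vanishes unless $y\ge j^2$. So for $|\eta-j|\le3$ all its derivatives in $u$ and $\eta$ are bounded, uniformly in $j$ and $\delta$. Glue together the $p_j$ for $j$ in one residue class modulo $10$, using bump functions in $\eta$, and apply Theorem \ref{cv}. With $v_j=t_j/h_j$, we get
\begin{equation}\label{tails}
\sum_jW_j\int_{|\eta-j|\le2}|v_j(-\tfrac12-\delta+i\eta)|^2d\eta\le C,\qquad0\le\delta\le1 .
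\end{equation}

Choose a divisor $\Theta'$ of $\Theta_j$ whose mass $\tau'$ satisfies $\min(\tau_j,\frac12)\le\tau'\le1$. Let $Q$ be the rectangle $-\frac32<x<-\frac12$, $|\eta-j|<t$, where $1\le t\le2$. Since $1+v_j=\hat g/h_j$ and $\Theta'$ divides $\hat g$, Cauchy's theorem gives
\[
\oint_{\partial Q}(1+v_j)\Big(\frac1{\Theta'}-1\Big)dz=0 .
\]
On the other hand, $1/\Theta'$ is bounded and analytic outside $\overline Q$, with the same boundary values. Expanding at infinity, we get $\oint_{\partial Q}(1/\Theta'-1)\,dz=-2\pi i\tau'$. By \eqref{mass}, the norm of $1/\Theta'-1$ in $L^2(\partial Q)$ is $O(\sqrt{\tau'})$. So the Cauchy-Schwarz inequality yields
\[
\tau'\le C\int_{\partial Q}|v_j|^2\,|dz| .
\]
Average over $t$ and use \eqref{tails}. We get $\sum W_j\min(\tau_j,\frac12)<\infty$. As $W_j\to\infty$, this implies \eqref{cond2}.
\ep

\begin{prop}\label{suf}
If $\Theta$ and $k$ satisfy \eqref{cond}, there is $g\in\HH$ such that $\ord_\infty g=k$ and the inner factor of $\hat g$ is $\Theta$.
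\end{prop}

\bp
Let $\zeta_1,\dots,\zeta_l$ be the zeros of $\Theta$ with $x<-\frac58$, and put
\[
F_0(z)=\big(z+\tfrac13\big)^{-k-l}\prod_{i=1}^l(z-\zeta_i),\qquad F=F_0\prod_j\Theta_j .
\]
The product converges because $\sum\tau_j<\infty$. The function $F$ has inner factor $\Theta$, and $F\sim z^{-k}$ on the negative axis.

We continue $F$ approximately to the right. Let $\omega_j$ be translates of a fixed smooth function with values in $[0,1]$, such that $\omega_j=1$ on $\{|x+\frac12|\le0.3,\ |\eta-j|\le1\}$ and $\omega_j$ is supported in $\{|x+\frac12|<0.4,\ |\eta-j|<2\}$. For $x\ge-\frac12$ put
\[
F_+=(1-\omega_0)F_0\prod_j\big[1+(1-\omega_j)(\Theta_j-1)\big].
\]
Then $F_+$ is bounded, and $|\db F_+|$ is at most a constant times
\[
\one_{\{\omega_0>0\}}+\sum_j\tau_j\one_{\{\omega_j>0\}}.
\]
On $\partial\Pi$,
\[
|F-F_+|\le|F_0|\Big(\omega_0+\sum_j\omega_j|\Theta_j-1|\Big).
\]
So by \eqref{mass} and \eqref{cond2},
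\begin{equation}\label{density}
\int_{\partial\Pi}|F-F_+|^2|z|^{-3}e^{\pi|z|}\,|dz|\le C+C\sum_j\tau_jW_j<\infty .
\end{equation}
Both $F$ and $F_+$ tend non-tangentially to $c=F_0(\infty)$ at infinity. The Cauchy-Green formula on large half-disks gives, for $\xi\in\Pi$,
\begin{equation}\label{cg}
F(\xi)=c+\frac1{2\pi i}\int_{\partial\Pi}\frac{F-F_+}{z-\xi}\,dz-\frac1\pi\int_{x>-1/2}\frac{\db F_+}{z-\xi}\,dA .
\end{equation}

Let $v_z=\dfrac1{zy}+\dfrac{E_z(1)\kappa_z}{z^2}$. By \eqref{ident}, for $\xi\in\Pi$ and $-\frac12\le x<0$,
\[
(1/y,e_\xi)=E_\xi(1),\qquad(v_z,e_\xi)=\frac{E_\xi(1)}{z-\xi}.
\]
So we define
\begin{equation}\label{g}
g=\frac cy+\frac1{2\pi i}\int_{\partial\Pi}(F-F_+)\,v_z\,dz-\frac1\pi\int_{x>-1/2}\db F_+\,v_z\,dA ,
\end{equation}
and must show that the integrals converge in $\HH$.

On the support of $\db F_+$, we have $\|v_z\|\le C(1+|z|)^Ce^{\pi|z|/2}(x+\frac12)^{-1/2}$ by \eqref{AB}. So the area integral converges absolutely, by \eqref{cond2}.

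For the line integral, consider
\[
p(u,\eta)=(1-z/y)^{-z-1},\qquad z=-\tfrac12+i\eta,\quad u\ge-1 .
\]
We claim that all its derivatives are bounded. By Cauchy's estimates, it suffices to bound $p$ when $u$ and $\eta$ move in small complex disks of a fixed radius. This is clear for bounded $\eta$. For large $|\eta|$, the point $\zeta=z/y$ has argument close to $\pm\pi/2$, with the sign of $\Re\eta$, and $|\zeta|\le C|\eta|$. Hence
\[
|p|\le C(1+|\zeta|)^2\exp\big(-c|\eta|\min(1,|\zeta|)\big)\le C .
\]
By \eqref{AB}, \eqref{factor} and Theorem \ref{cv}, we now have
\[
\Big\|\int_{\partial\Pi}\rho(z)\,v_z\,dz\Big\|^2\le C\int_{\partial\Pi}|\rho|^2|z|^{-3}e^{\pi|z|}\,|dz|
\]
for compactly supported $\rho$. So by \eqref{density}, the truncations of the line integral converge in $\HH$.

Comparing \eqref{g} with \eqref{cg}, we find $\hat g(\xi)=E_\xi(1)F(\xi)$ on $\Pi$. The factor $E_\xi(1)$ is invertible in $H^\infty(\Pi)$ and tends to $1/e$ at infinity. So $\hat g$ has inner factor $\Theta$, and $\ord_\infty g=k$ by Lemma \ref{asym}.
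\ep

\section{Proofs of the main theorems}

\noindent{\sc Proof of Theorem \ref{main}: }
Each $\M(m,\Theta)$ is invariant, and is closed by Lemma \ref{h2}. By Theorem \ref{standard}, every closed invariant subspace has this form, where $(m,\Theta)$ are its data.

These data are admissible. At an accumulation point of $\{m>0\}$ on the stick, every $g\in\M$ is flat. If $m=k<\infty$ at the junction, choose $g\in\M$ of order $k$ there. By Lemma \ref{asym}(i), $\hat g$ has no zeros on the stick near the junction, so $\{m>0\}$ does not accumulate there. The function $\Theta$ divides the inner factor of $\hat g$, so \eqref{cond} holds by Proposition \ref{nec}. If $m=\infty$ at the junction, then $\Theta=0$ by Lemma \ref{asym}(ii).

It remains to show that for an admissible pair, $\M(m,\Theta)$ has data exactly $(m,\Theta)$. We exhibit vectors that attain them, working in the variable $z$.

(a) Suppose $a>1$ and $m(a)<d(a)$. Then $m=0$ on a punctured neighborhood of $a$. Apply Lemma \ref{model}(ii) to $\chi(z)(z-a)^{m(a)}$, where $\chi(a)=1$ and $\chi$ has small support. This gives a vector in $\M(m,\Theta)$ of order exactly $m(a)$ at $a$.

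(b) Suppose $m(\infty)=k<\infty$. Then the set $\{a\in(1,\infty):m(a)>0\}$ is bounded. Take $\chi=1$ near its closure, and take $g$ from Proposition \ref{suf}. The vector $g-\chi\cdot g$ lies in $\M(m,\Theta)$, has order $k$ at $\infty$, and has inner factor $\Theta$.
\ep

\noindent{\sc Proof of Theorem \ref{limit}: }
Limits of invariant subspaces are invariant. For the converse, let $\mathcal F$ be the set of limits of finite spans of eigenvectors. It is closed, since strong convergence of projections is metrizable.

Each $f_{\lambda,j}$ is the limit in $L^2$, as $t\downarrow0$, of the divided differences of $f_{\lambda+t},\dots,f_{\lambda+(j+1)t}$. In the disk this follows from analyticity, on the stick from Lemma \ref{taylor}, and at $0$ from \eqref{gevrey} and Lemma \ref{est}(i). The vectors $f_{\lambda,j}$ are linearly independent. So $\mathcal F$ contains the span of any finite set of initial segments of Jordan chains. By separability, it contains the closed span of any such set. Thus $\M(m,\Theta)^\perp\in\mathcal F$ if $\Theta$ is $0$ or a Blaschke product.

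For general $\Theta$ we approximate by Blaschke products. Divide the interval carrying $\sigma_j$ into $n\ge2$ equal parts. Replace the mass $s$ of each part by $\lfloor sn^2\rfloor$ zeros at depth $1/(2n^2)$ opposite its midpoint. This gives Blaschke products $\Theta_j^{(n)}$ that converge to $\Theta_j$ locally uniformly on $\Pi$ and off the $j$th box. Their masses are at most $\tau_j$ and tend to $\tau_j$. By \eqref{mass}, the weak convergence of $\Theta_j^{(n)}-1$ to $\Theta_j-1$ in $H^2(\Pi)$ is convergence in norm.

Let $\Theta^{(n)}$ be the resulting Blaschke product, and put $\M_n=\M(m,\Theta^{(n)})$ and $\M=\M(m,\Theta)$. Let $g_n$ and $g$ be the vectors \eqref{g} for $\Theta^{(n)}$ and $\Theta$. The densities in \eqref{g} converge on bounded sets, and their tails are uniformly small by \eqref{cond2}. So $g_n\to g$ in norm.

Since $\Theta^{(n)}\to\Theta$ locally uniformly, every weak cluster point of a bounded sequence $h_n\in\M_n$ lies in $\M$. The closed invariant subspace
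\[
\M'=\{h:\dist(h,\M_n)\to0\}
\]
is therefore contained in $\M$. It contains the vectors in (a) and (b) above, so it has data $(m,\Theta)$. By Theorem \ref{standard}, $\M'=\M$.

Thus the projections $P_n$ onto $\M_n$ satisfy $P_nh\to h$ for $h\in\M$. If $h$ is orthogonal to $\M$, then $\|P_nh\|^2=\langle P_nh,h\rangle\to0$, by the remark on weak cluster points. So $\M_n\to\M$, and $\M^\perp=\lim\M_n^\perp\in\mathcal F$.
\ep

\noindent{\sc Proof of Corollary \ref{cyc}: }
The invariant subspace generated by $g$ has as data the orders of $g$ and the inner factor of $\hat g$. The whole space is $\M(0,1)$.
\ep

\noindent{\sc Proof of Corollary \ref{muntz}: }
Let $\M=\{g:\hat g(\lambda_n)=0\text{ for all }n\}$, whose annihilator is the span in question.

If the series converges for $j$, Proposition \ref{suf} gives $g\in\M$ of order exactly $j$ at $0$. So $f_{0,j}$ is not in the span. This $\hat g$ has no zeros in the disk other than the $\lambda_n$, so no other $f_\lambda$ with $\lambda\in\D(1,1)$ is in the span. By Lemma \ref{model}(ii), no $f_\lambda$ with $\lambda\in(-1,0)$ is in it.

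If the series diverges for $j$, it diverges for all smaller $j$. By Proposition \ref{nec}, every $g\in\M$ then has order greater than $j$ at $0$, so $f_{0,j}$ is in the span. If this happens for every $j$, then every $\hat g$ with $g\in\M$ vanishes on the disk, by Lemma \ref{asym}(ii).
\ep

\section{Open Questions}

\begin{question}
Is $Z$ reflexive? That is, is every operator that preserves all the spaces $\M(m,\Theta)$ a weak limit of polynomials in $Z^*$?
\end{question}

\begin{question}
What are the invariant subspaces of $H-M_\psi$, when $\psi$ is smooth and increasing and $\psi(0)=0$? The order of smoothness on the stick should be $1/(x\psi'(x))$. Where this falls below $\frac12$, one expects capacities to replace multiplicities.
\end{question}

\begin{question}
Does Theorem \ref{limit} hold on $L^p[0,1]$ for $1<p<\infty$, with a suitable notion of limit?
\end{question}

\end{document}
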